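\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=25mm,bottom=20mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claim}[1]
{\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
{\normalfont\par\addvspace{\medskipamount}}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Noncrossing partitions for arbitrary powers of periodic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

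\begin{abstract}
The periodic $n$-braids are the conjugates of the powers of
$\delta=\sigma_{n-1}\cdots\sigma_1$ and $\eps=\delta\sigma_1$.
Lee and Lee described the super summit set of $\eps^k$ in the dual Garside structure
when $k$ divides $n-1$, and they asked for a description for every $k$.

We treat every $k$. The super summit elements are characterized by a bound on the blocks
of a noncrossing partition and one equation in $B_{k+1}$.
Their number is eventually a quasi-polynomial of degree $k$ in $n$,
and we find it in closed form when $k$ divides $n$.
We give an explicit conjugating element and determine, for all $n$ and $k$,
the optimal bound on its canonical length.
We also show that any characterization valid for all $k$
must contain the word problem of every braid group.
\end{abstract}

\maketitle

\section{Introduction}

To solve the conjugacy problem in a group, one has to decide whether two elements are conjugate
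and, if they are, to find a conjugating element.
For the braid group $B_n$, with Artin generators $\sigma_1,\ldots,\sigma_{n-1}$,
both tasks are usually approached through a Garside structure.
Such a structure singles out a finite set $[\alpha]^S$ of conjugates of a braid $\alpha$,
its \emph{super summit set}.
We work with the dual Garside structure of Birman, Ko and Lee~\cite{BKL}.

Put $\delta=\sigma_{n-1}\cdots\sigma_1$ and $\eps=\delta\sigma_1$.
The braid $\delta^n=\eps^{n-1}$ generates the center of $B_n$ for $n\ge3$,
and the braids with a central power are called \emph{periodic}.
Each of them is conjugate to some $\delta^k$ or $\eps^k$.
Since $[\delta^k]^S=\{\delta^k\}$, only the sets $[\eps^k]^S$ are of interest,
and modulo the center we may take $1\le k\le n-2$.

\medskip
We recall what is known about these sets.
Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG3} described $[\eps]^S$ in the classical
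Garside structure, and they solved the conjugacy problem for periodic braids in polynomial time.
Lee and Lee~\cite{LL} described $[\eps^k]^S$ in the dual structure when $k$ divides $n-1$
(Theorem~\ref{thm:LL} below).
In that case the set has $n\binom{n-1}{k-1}/k=\binom nk$ elements,
and each of them is conjugated to $\eps^k$ by an explicit braid of canonical length at most~1.
For other $k$ they counted the stable super summit set,
and showed by an example that it can be a proper subset of $[\eps^k]^S$.
Their work starts from the following question, which concerns all $k$.

\medskip\noindent\textbf{Question.}\ \
Can one characterize the elements of $[\eps^k]^S$ in such a way as to obtain
both their number and a conjugating element for each of them?
\medskip

We remove the divisibility hypothesis from their theorem.
Write $\beps=\sigma_k\cdots\sigma_2\sigma_1^2$ for the braid $\eps$ of $B_{k+1}$.
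A \emph{cluster} on an interval $I$ of at most $k$ integers is a nontrivial simple element
supported on $I$ that has both ends of $I$ in one block.
If $I\subseteq j+\{2,\ldots,k+1\}$, a cluster $b$ on $I$ determines the braid
$\bar b=\beps^{-j}\tau^{-j}(b)\beps^{j}$ of $B_{k+1}$.
The remaining notation is recalled in \S\ref{sec:prelim}.

\medskip\noindent\textbf{Theorem \ref{thm:main}.}\ \ {\itshape
Let $2\le k\le n-2$. The 1-pure braids in $[\eps^k]^S$ are exactly the braids
$\delta^k a_{k+1,1}b_0b_1\cdots b_\nu$, $\nu\ge0$, such that
\begin{enumerate}
\item $b_0$ is a simple element supported on $\{2,\ldots,k+1\}$, and $b_1,\ldots,b_\nu$ are
clusters on disjoint intervals $I_1<\cdots<I_\nu$ of $\{k+2,\ldots,n\}$;
\item $\bigl(\beps^{1-n}\,[k+1,\ldots,2]^{-1}\,b_0\bar b_1\cdots\bar b_\nu\bigr)^k
=\beps^{(1-n)k}$ in $B_{k+1}$.
\end{enumerate}}
\medskip

Condition (2) depends on $n$ only through its residue modulo $k$.
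When $k$ divides $n-1$ it reads $b_0\bar b_1\cdots\bar b_\nu=[k+1,\ldots,2]$,
which is the factorization found by Lee and Lee.

The theorem expresses the size of $[\eps^k]^S$ as a sum of binomial coefficients over a finite set
depending only on $k$ and $n\bmod k$.
For $n\ge k^2$ the size is therefore a polynomial of degree $k$ on each residue class
(Theorem~\ref{thm:size}).
For $n=mk$ with $m,k\ge2$, a bijection with colored noncrossing hypertrees gives
(Theorem~\ref{thm:closed})
$$
\#[\eps^k]^S=\frac n{k-1}\,[z^{k-2}]\,
\bigl(2m-3+(m-1)^2z\bigr)(1+z)^{n-k-2}(1+mz)^{k-1}.
$$
For conjugating elements we obtain a sharp result in the whole range.

\medskip\noindent\textbf{Theorem \ref{thm:length}.}\ \ {\itshape
Let $n-1=k+l$ with $k,l\ge1$, let $d=\gcd(k,l)$, and put
$$\Lambda=1+\Bigl\lfloor\frac{kl-k-l}{d(k+l)}\Bigr\rfloor .$$
Every $\alpha\in[\eps^k]^S$ is conjugated to $\eps^k$ by the braid $\gamma$ of~\eqref{eq:gamma},
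and $\len(\gamma)\le\Lambda$.
For some $\alpha\in[\eps^k]^S$, every braid conjugating $\alpha$ to $\eps^k$
has canonical length at least $\Lambda$.}
\medskip

Thus the bound 1 of Lee and Lee holds if and only if $kl<(d+1)(n-1)$.
It first fails for $\eps^4\in B_{10}$, and for $n=2k+2$ the optimal bound is $\lfloor (n-2)/4\rfloor$.

One might hope to replace condition (2) by a simpler combinatorial rule for all $k$.
Proposition~\ref{prop:word} shows that membership in $[\eps^k]^S$
contains the word problem of every braid group.
In particular, it cannot be tested by permutations and linking numbers.
We do not evaluate the sum for the size in closed form on all residue classes,
and we do not prove that this is impossible.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation and collect the facts about the dual structure that will be used.

\subsection{The dual Garside structure}

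For $1\le j<i\le n$, let
$a_{ij}=a_{ji}=(\sigma_{i-1}\cdots\sigma_{j+1})\sigma_j(\sigma_{i-1}\cdots\sigma_{j+1})^{-1}$.
We draw this \emph{band generator} as the chord $\{i,j\}$ of a disk
whose boundary carries the vertices $1,\ldots,n$.
By \cite{BKL}, the monoid $B_n^+$ generated by the $a_{ij}$ is presented by
the commutation of disjoint chords and the relations
\begin{equation}\label{eq:rel}
a_{ij}a_{jh}=a_{jh}a_{ih}=a_{ih}a_{ij}\qquad(h<j<i).
\end{equation}
Write $x\pre y$ if $x^{-1}y\in B_n^+$.
This is a lattice order on $B_n$, with gcd $\wedge$ and lcm $\vee$.
The automorphism $\tau(x)=\delta^{-1}x\delta$ adds $1$ modulo $n$ to the ends of each chord.

The \emph{canonical length} $\len(x)$ is the least $\lambda$ such that
$\delta^e\pre x\pre\delta^{e+\lambda}$ for some $e$. It satisfies $\len(x^{-1})=\len(x)$.
The set $[\alpha]^S$ consists of the conjugates of $\alpha$ of least canonical length.

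\subsection{Simple elements}

A braid $a$ is \emph{simple} if $1\pre a\pre\delta$.
For $T=\{i_1<\cdots<i_p\}$ we write
$b_T=[i_p,\ldots,i_1]=a_{i_pi_{p-1}}\cdots a_{i_2i_1}$.
The \emph{standard order} on the chords at a vertex $v$ lists them
according to their other ends $v+1,v+2,\ldots,v-1$.

\begin{lemma}[Lemma 3.3, Theorem 3.4 and Corollary 3.6 of \cite{BKL}]\label{lem:simple}
\leavevmode
\begin{enumerate}
\item The simple elements are the products $\prod b_T$ over the blocks $T$ of the noncrossing
partitions of $\{1,\ldots,n\}$, and $\pre$ corresponds to refinement.
\item A word $c_1\cdots c_p$ in band generators is simple if and only if,
whenever $i<j$, the chord $c_j$ misses the chord $c_i$ rotated forward by half a step.
Equivalently, the chords are distinct and do not cross,
and those at any one vertex appear in the standard order.
\end{enumerate}
\end{lemma}

So every subword of a simple word is simple.
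The left divisors and the right divisors of a simple element are the same,
hence every positive factor of a simple element divides it.
If $a$ and $aa_{ij}$ are simple, the second partition comes from the first by joining
the blocks of $i$ and $j$.

The \emph{support} of a simple element is the union of its blocks of size at least two.
The element is \emph{supported on} any set $T$ containing its support.
If in addition its exponent sum is $\#T-1$, it equals $b_T$.

The permutation of $b_T$ sends $\min T$ to $\max T$ and each other point of $T$ to its predecessor in $T$.
In particular $\delta$ induces $i\mapsto i-1$.
A braid is \emph{1-pure} if its permutation fixes~$1$.

\subsection{Periodic braids}

Periodic braids with equal exponent sums are conjugate (see \cite{BGG3,LL11}).
Consequently, if $\eps^{jm}$ is central and $m\ne0$, then
\begin{equation}\label{eq:root}
\alpha\text{ is conjugate to }\eps^j\iff\alpha^m=\eps^{jm}.
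\end{equation}

From now on
$$N=n-1,\qquad 1\le k<N,\qquad l=N-k,\qquad d=\gcd(k,l),\qquad r=N/d.$$
We have $\eps^j=\delta^j[j+1,\ldots,1]$ for $0\le j\le N$.
The exponent sum of $\eps^k$ lies strictly between those of $\delta^k$ and $\delta^{k+1}$.
Hence $[\eps^k]^S$ is the set of conjugates of $\eps^k$ of the form $\delta^ka$ with $a$ simple.
Each of them fixes exactly one vertex, and $[\eps^k]^S$ is invariant under $\tau$.
So $\#[\eps^k]^S$ is $n$ times the number of its 1-pure elements.
The map $\alpha\mapsto\delta^n\alpha^{-1}$ is a bijection from $[\eps^k]^S$ to $[\eps^l]^S$.

\begin{theorem}[\S3.1 and Theorem 3.2 of \cite{LL}]\label{thm:LL}
Let $S_j=jd+\{2,\ldots,d+1\}$ for $0\le j<r$.
The 1-pure braids in $[\eps^d]^S$ are the braids $\delta^da_{d+1,1}b_0\cdots b_{r-1}$,
where $b_j$ is a simple element supported on $S_j$ and
$b_0\tau^{-d}(b_1)\cdots\tau^{-(r-1)d}(b_{r-1})=[d+1,\ldots,2]$.
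\end{theorem}

The map $\rho(x)=\eps x\delta^{-1}$ is an automorphism of the lattice $(B_n,\pre)$.
It raises exponent sums by one, and $\rho^N(x)=x\delta$.
If $\alpha=x^{-1}\eps^kx$, then $x^{-1}\rho^k(x)=\alpha\delta^{-k}$.
So $\alpha\in[\eps^k]^S$ if and only if $x\pre\rho^k(x)\pre\rho^N(x)$,
that is, if and only if $x$ belongs to
$$\mathcal M=\{x\in B_n: x\pre\rho^k(x)\text{ and }x\pre\rho^l(x)\}.$$
The next lemma goes back to \cite[\S4]{BGG2}. We include a short proof.

\begin{lemma}\label{lem:moves}
Every element of $[\eps^k]^S$ is reached from $\eps^k$, inside $[\eps^k]^S$, by moves
$\delta^kca'\mapsto\delta^ka'\tau^{-k}(c)$, where $c$ is a band generator and $a'\in B_n^+$.
\end{lemma}

\begin{proof}
Write the element as $x^{-1}\eps^kx$ with $1\pre x$. We climb from $1$ to $x$ inside $\mathcal M$.
Let $y\in\mathcal M$ with $y\pre x$ and $y\ne x$.
The map $\Phi(z)=\rho^k(z)\wedge\rho^l(z)$ preserves gcds, and $z\in\mathcal M$ means $z\pre\Phi(z)$.

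Suppose that $x\wedge\Phi(y)=y$.
Applying $\Phi^t$ and using $x\pre\Phi^t(x)$ gives
$x\wedge\Phi^{t+1}(y)=x\wedge\Phi^t(y)$, so $x\wedge\Phi^t(y)=y$ for all $t\ge0$.
This is impossible, because $x\pre\rho^j(y)$ for all large $j$.

So $y'=y\tau^{-k}(c)\pre x\wedge\Phi(y)$ for some band generator $c$.
Then $y'\pre\Phi(y)\pre\Phi(y')$, hence $y'\in\mathcal M$.
If $y^{-1}\eps^ky=\delta^ka$, then $y'\pre\rho^k(y)$ says that $c\pre a$.
Passing from $y$ to $y'$ is therefore a move of the stated kind.
\end{proof}

\section{The super summit set of $\eps^k$}

We say that a braid \emph{lives on} an interval $I\subseteq\{2,\ldots,n\}$
if it is a word in the $\sigma_j^{\pm1}$ with $j,j+1\in I$.
For $2\le j\le n-2$ we have $\eps^{-1}\sigma_j\eps=\sigma_{j+1}$.

\subsection{Typical super summit elements of $\eps^k$}

The following family shows what is new when $k$ does not divide $n-1$.

\begin{proposition}\label{prop:word}
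Let $k=md$ and $n=(2m+1)d+1$, where $m\ge1$ and $d\ge2$.
Let $u_1,\ldots,u_m$ and $v_0,\ldots,v_m$ be simple elements supported on $S_0$, and put
$$u=\prod_{j=1}^m\tau^{(m-j)d}(u_j),\qquad v=\prod_{j=0}^m\tau^{(2m-j)d}(v_j).$$
Then $a=[k+1,\ldots,1]\,u^{-1}v$ is simple, and
$$\delta^ka\in[\eps^k]^S\iff v_0u_1^{-1}v_1\cdots u_m^{-1}v_m=1.$$
\end{proposition}

\begin{proof}
The simple elements $u$ and $v$ are supported on $\{2,\ldots,k+1\}$ and $\{k+2,\ldots,n\}$,
so $a$ is simple.
We have $\delta^ka=\eps^k\prod_{i=0}^{2m}\tau^{id}(w_i)$,
where $w_{m-j}=u_j^{-1}$ and $w_{2m-j}=v_j$.
The groups of braids living on $S_0,\ldots,S_{2m}$ generate their direct product,
and conjugation by $\eps^d$ permutes them cyclically.
With indices modulo $r=2m+1$, it follows that
$$(\delta^ka)^r=\eps^{kr}\prod_{i=0}^{2m}\tau^{id}(w_{i+m}w_{i+2m}\cdots w_{i+rm}).$$
For $i=m$ the word in parentheses is $v_0u_1^{-1}\cdots u_m^{-1}v_m$,
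and for the other $i$ it is a cyclic permutation of this word. Now apply~\eqref{eq:root}.
\end{proof}

Every word of length $m$ in the generators of $B_d$ and their inverses can be put in this form,
with $B_d$ acting on $S_0$.
For instance, take $d=m=3$, $v_0=1$, and $u_j=\sigma_2$, $v_j=\sigma_3$ for $j\ge1$.
The word is the Borromean braid $(\sigma_2^{-1}\sigma_3)^3$.
The braid $\delta^9a\in B_{22}$ is then not periodic,
although its seventh power is pure and has the same linking numbers as the central braid $\eps^{63}$.

\subsection{Super summit elements of $\eps^k$}

Let $k\ge2$. If $w$ lives on an interval contained in $j+\{2,\ldots,k+1\}$, put
$$\bar w=\beps^{-j}\tau^{-j}(w)\beps^j\in B_{k+1}.$$
This is the image of $w$ under $\sigma_i\mapsto\beps^{2-i}\sigma_2\beps^{i-2}$,
so it does not depend on $j$.
Since $\beps^k$ is central, $\bar w$ does not change when $w$ is translated by a multiple of $k$.

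\begin{lemma}\label{lem:collapse}
Let $w_0,\ldots,w_\nu$ live on disjoint intervals $I_0<\cdots<I_\nu$ of $\{2,\ldots,n\}$,
each with at most $k$ points.
Then $\eps^kw_0\cdots w_\nu$ is periodic in $B_n$ if and only if
$\beps^{-N}\bar w_0\cdots\bar w_\nu$ is periodic in $B_{k+1}$.
\end{lemma}

\begin{proof}
We show that the two braids have the same mapping torus.
With the first strand as axis, the 1-pure braids of $B_{m+1}$ are the braids of $m$ points
in an annulus~\cite{KP}.
We take the annulus $A_m=(\R/m\Z)\times[-1,1]$, punctured at the points $(j,0)$ with $j\in\Z$.
Then $\sigma_j$ is the half twist along $[j,j+1]$ for $2\le j\le m$,
and the braid $\eps$ is a rotation by one step.
Thus $\bar w_i$ is the braid $w_i$ placed on the image of $I_i$ in $A_k$.
Write $w=w_0\cdots w_\nu$ and $\bar w=\bar w_0\cdots\bar w_\nu$.

In $\R^2\times[-1,1]$, with coordinates $(x,t,h)$,
take the vertical lines $\{j\}\times\R\times\{0\}$ for $j\in\Z$.
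Put $x_i=\min I_i-\frac13$.
Insert $w_i$ in a thin box around the segment $[x_i,\max I_i+\frac13]$ at height $t=0$.
Repeat this in all translates by the lattice $\Omega=\Z(N,0)+\Z(-k,1)$.
Let $E$ be the complement of the resulting link in $(\R^2/\Omega)\times[-1,1]$.

The function $t\bmod1$ fibers $E$ over the circle, with fiber $A_N$.
As $t$ increases we meet $w$, then its translate $\eps^kw\eps^{-k}$ by $-k$, and so on.
So the monodromy is $w\eps^k$.

Now shear the $i$-th box by $(x,t)\mapsto(x,t-s(x-x_i))$, letting $s$ grow from $0$ to $1/k$,
and move its translates equivariantly.
The boxes slide along the vertical lines.
Boxes in one row have disjoint ranges of $x$.
Boxes in different rows never meet, because each has width less than $k$
and hence vertical extent less than $1$.
So the shear is an isotopy of the link.

After the shear, the function $\theta=x+kt$ increases along every strand,
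and the $i$-th box lies in a thin neighborhood of the level $\theta=x_i$.
Thus $\theta\bmod N$ also fibers $E$ over the circle.
Its fiber is $A_k$, with coordinates $x\bmod k$ and $h$.
As $\theta$ increases we meet $\bar w_0,\ldots,\bar w_\nu$,
then the translate $\beps^{-N}\bar w\beps^N$ of $\bar w$ by $N$, and so on.
So this monodromy is $\bar w\beps^{-N}$.

For a nonabelian free group $F$, a group $F\rtimes\Z$ has nontrivial center
exactly when the action has finite order in $\operatorname{Out}(F)$.
The kernel of the outer action of a braid group on the fundamental group
of the punctured disk is generated by the full twist.
Hence each of the two braids is periodic if and only if $\pi_1(E)$ has nontrivial center.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
Let $2\le k\le n-2$. The 1-pure braids in $[\eps^k]^S$ are exactly the braids
$\delta^k a_{k+1,1}b_0b_1\cdots b_\nu$, $\nu\ge0$, such that
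\begin{enumerate}
\item $b_0$ is a simple element supported on $\{2,\ldots,k+1\}$, and $b_1,\ldots,b_\nu$ are
clusters on disjoint intervals $I_1<\cdots<I_\nu$ of $\{k+2,\ldots,n\}$;
\item $\bigl(\beps^{1-n}\,[k+1,\ldots,2]^{-1}\,b_0\bar b_1\cdots\bar b_\nu\bigr)^k
=\beps^{(1-n)k}$ in $B_{k+1}$.
\end{enumerate}
The factors $b_0,\ldots,b_\nu$ are determined by the braid.
\end{theorem}

\begin{proof}
Call a simple element \emph{thin} if each of its blocks lies in $k+1$ cyclically consecutive vertices.

\begin{claim}{Claim 1}
If $\delta^ka\in[\eps^k]^S$, then $a$ is thin.
\end{claim}

\begin{proof}[Proof of Claim 1]
This holds for $\eps^k$.
By Lemma~\ref{lem:moves} it suffices to treat one move.
So let $ca'$ be thin, and let $a'c'$ be simple, where $c'=\tau^{-k}(c)$.
Then $c$ and $a'$ are thin.
Represent the vertices by integers so that $c'=\{i,j\}$ with $i<j\le i+k$,
and $c=\{i+k,j+k\}$.
The only new block of $a'c'$ is the union of the blocks $X\ni i$ and $Y\ni j$ of $a'$.

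For each band generator $e\pre a'$, both $ce$ and $ec'$ are simple.
By Lemma~\ref{lem:simple}(2), applied to $ec'$,
each block of $a'$ is contained in $\{i,\ldots,j-1\}$ or is disjoint from it.
The first holds for $X$ and the second for $Y$.

Represent $Y$ by integers with $j\in Y$ and $\max Y-\min Y\le k$.
If $\min Y<i$, then $X\cup Y$ lies between $\min Y$ and $\max Y$, and we are done.
Otherwise $\min Y=j$, and we need $\max Y\le i+k$. If this failed, we would have
$$j<i+k+\tfrac12<\max Y<j+k+\tfrac12<j+n.$$
Then $ce$ would not be simple for the chord $e=\{j,\max Y\}$, a contradiction.
\end{proof}

\begin{claim}{Claim 2}
Every 1-pure $\alpha\in[\eps^k]^S$ has a unique expression as in \textup{(1)}.
\end{claim}

\begin{proof}[Proof of Claim 2]
We begin as in \cite{LL}. Write $\alpha=\delta^ka$.
The permutation of $a$ sends $1$ to $k+1$, so $k+1$ is the largest point in the block of $1$.
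Thus $a=a_{k+1,1}b_0b$ for unique simple elements $b_0$ and $b$
supported on $\{2,\ldots,k+1\}$ and $\{k+2,\ldots,n\}$.

Let $Y$ be a nontrivial block of $b$.
A cyclic interval of $k+1$ vertices containing $Y$ cannot pass through all of $\{1,\ldots,k+1\}$.
So $\max Y-\min Y\le k$ by Claim~1.
Equality would make $\min Y$ a second fixed vertex of $\alpha$. Hence $\max Y-\min Y<k$.
The clusters are obtained by grouping each outermost nontrivial block of $b$
with the blocks nested inside it.
\end{proof}

Finally, let $b_0,\ldots,b_\nu$ satisfy (1).
Then $a=a_{k+1,1}b_0\cdots b_\nu$ is simple and $\alpha=\delta^ka$ is 1-pure.
Since $\eps^k=\delta^ka_{k+1,1}[k+1,\ldots,2]$, we have
$$\alpha=\eps^kw_0b_1\cdots b_\nu,\qquad w_0=[k+1,\ldots,2]^{-1}b_0.$$
So $\alpha\in[\eps^k]^S$ if and only if $\alpha$ is periodic and $w_0b_1\cdots b_\nu$ has exponent sum zero.
By Lemma~\ref{lem:collapse}, this holds if and only if
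$\beps^{-N}w_0\bar b_1\cdots\bar b_\nu$ is conjugate to $\beps^{-N}$.
By~\eqref{eq:root} in $B_{k+1}$, that is condition (2).
\end{proof}

\subsection{The size of the super summit set of $\eps^k$}

We continue to assume $k\ge2$.
A cluster $b$, and the braid $\bar b$, make sense on any interval of at most $k$ integers,
without reference to $n$.

\begin{definition}
A \emph{pattern} is a sequence $(b_0,\ldots,b_\nu)$ satisfying Theorem~\ref{thm:main}(2),
where $b_0$ is a simple element supported on $I_0=\{2,\ldots,k+1\}$
and $b_1,\ldots,b_\nu$ are clusters on intervals with
$$\max I_{i-1}<\min I_i\le\max I_{i-1}+k\qquad(1\le i\le\nu).$$
Its \emph{end} is $h=\max I_\nu$.
\end{definition}

The exponent sums of the $b_i$ in a pattern add up to $k-1$.
Hence $\nu\le k-1$ and $h\le k+1+\nu(2k-1)$.
So the patterns form a finite set, which depends only on $k$ and $n\bmod k$.

\begin{theorem}\label{thm:size}
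For $2\le k\le n-2$,
$$\#[\eps^k]^S=n\sum\binom{\lfloor (n-h)/k\rfloor+\nu}{\nu},$$
where the sum runs over the patterns with $h\le n$.
For fixed $k$ and $n\ge k^2$, this is a polynomial of degree $k$ in $n$
on each residue class modulo $k$.
\end{theorem}

\begin{proof}
Translating clusters by multiples of $k$ does not affect condition (2).
So each sequence in Theorem~\ref{thm:main} arises in exactly one way from a pattern
by translating $b_i$ by $g_ik$, where
$0\le g_1\le\cdots\le g_\nu\le\lfloor(n-h)/k\rfloor$. This gives the formula.

If $n\ge k^2$, then $n\ge k+1+\nu(k-1)$, and so $\lfloor(n-h)/k\rfloor\ge-\nu$ for every pattern.
The polynomial $\binom{\mu+\nu}\nu$ vanishes for $-\nu\le\mu\le-1$,
so the restriction $h\le n$ may be dropped.
On a residue class, each summand is then a polynomial of degree $\nu$ with positive leading coefficient.
The value $\nu=k-1$ occurs: take $b_0=1$, and let $b_i$ be a suitable translate
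of $\sigma_{k+1-i}$ by a multiple of $k$.
\end{proof}

\begin{example}
For $k=2$, the patterns are $(a_{32})$ and $(1,a_{54})$,
together with $(1,a_{65})$ when $n$ is even.
So $\#[\eps^2]^S$ is $\binom n2$ for odd $n$, and $n(n-3)$ for even $n$.
\end{example}

When $k$ divides $n$, all the solutions can be listed.
Let $n=mk$ with $m\ge2$.
A \emph{noncrossing hypertree} on $\{1,\ldots,k+1\}$ is a family of subsets of size at least two,
called \emph{edges}, whose incidence graph with the vertices is a tree,
and whose convex hulls meet only at common vertices (compare~\cite{McC}).
The edges at a vertex inherit the standard order.

\begin{definition}\label{def:tree}
A \emph{colored hypertree} is a noncrossing hypertree on $\{1,\ldots,k+1\}$
with an edge $X_0\supseteq\{1,k+1\}$ and a color $\chi(X)\in\{0,\ldots,m-1\}$ for each edge $X$,
such that $\chi(X_0)=0$ and the following hold.
\begin{enumerate}
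\item[(a)] At each of the vertices $2,\ldots,k$, the colors in the standard order are distinct,
and they increase up to a cyclic permutation.
\item[(b)] The colors $j_1,\ldots,j_p$ of the other edges at $k+1$,
and the colors $j'_1,\ldots,j'_q$ of the other edges at $1$, taken in the standard order, satisfy
$$0<j_1<\cdots<j_p<j'_1-1<\cdots<j'_q-1<m-1.$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:closed}
Let $n=mk$ with $m,k\ge2$.
Sending a colored hypertree to $\delta^k\prod_X\tau^{k\chi(X)}(b_X)$
is a bijection onto the set of 1-pure braids in $[\eps^k]^S$. Moreover,
$$
\#[\eps^k]^S=\frac n{k-1}\,[z^{k-2}]\,
\bigl(2m-3+(m-1)^2z\bigr)(1+z)^{n-k-2}(1+mz)^{k-1}.
$$
\end{theorem}

\begin{proof}
Call a positive word \emph{planar} if its letters can be drawn as arcs with disjoint interiors
that form a connected graph on all $n$ vertices, in such a way that the arcs at each vertex
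occur in the word in the standard order up to a cyclic permutation.
Equal letters are drawn as parallel arcs.

\begin{claim}{Claim 1}
If $\delta^ka\in[\eps^k]^S$, then every positive word for
$w=a\,\tau^{-k}(a)\cdots\tau^{-(m-1)k}(a)$ is planar.
\end{claim}

\begin{proof}[Proof of Claim 1]
Planarity is preserved by cyclic permutations and by the commutation relations.
Each side of~\eqref{eq:rel} is a pair $cc'$ of chords at a vertex $v$,
with $c$ before $c'$ in the standard order.
If $cc'$ occurs in a planar word, then $c'$ is the cyclic successor of $c$ at $v$,
so no arc leaves $v$ between them.
Draw the third side $c''$ of their triangle close to $c\cup c'$.
In the standard order, $c''$ comes immediately before $c$ at one of its ends,
and immediately after $c'$ at the other.
So the words with $c''c$ or $c'c''$ in place of $cc'$ are planar.
Hence planarity depends only on the positive braid.

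A move of Lemma~\ref{lem:moves} changes $w$ by a cyclic permutation of a word for it.
For $\eps^k$, the braid $w$ is a product of the $n$ sides of the polygon, which is planar.
\end{proof}

\begin{claim}{Claim 2}
Every 1-pure $\delta^ka\in[\eps^k]^S$ comes from a unique colored hypertree.
\end{claim}

\begin{proof}[Proof of Claim 2]
We say that the blocks of $\tau^{-tk}(a)$ have \emph{time} $t\in\Z/m\Z$.
Any chord of a block is a letter of some word for that block.
So by Claim~1 no chords of blocks cross, whatever their times.

The block $X_0\ni1$ of $a$ has largest point $k+1$.
Choose a word for $a$ containing $a_{k+1,1}$, and use its rotations to write $w$.
The resulting graph is connected and has $n$ edges, so it has a single cycle.
This cycle consists of the chords $\{jk+1,(j+1)k+1\}$.
A block that is not a rotation of $X_0$ crosses none of these chords
and contains at most one of their ends.
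Hence every nontrivial block of $a$ is $X+k\chi(X)$
for some $X\subseteq\{1,\ldots,k+1\}$ and $0\le\chi(X)<m$, with $\chi(X_0)=0$.

The words for the sets $X$ have $k$ letters in all and contain no cycle.
So these sets form a noncrossing hypertree.
The block $X$ has time $\chi(X)$, and the block $X+k$ has time $\chi(X)-1$.
Planarity at $2,\ldots,k$ gives (a).
At the vertex $k+1$, the times in the standard order are
$j'_1-1,\ldots,j'_q-1,m-1,0,j_1,\ldots,j_p$, which gives (b).
\end{proof}

\begin{claim}{Claim 3}
Every colored hypertree gives a 1-pure braid in $[\eps^k]^S$.
\end{claim}

\begin{proof}[Proof of Claim 3]
By (a) and (b), the sets $X+k\chi(X)$ are disjoint and do not cross.
So $a=\prod\tau^{k\chi(X)}(b_X)$ is simple, and $\delta^ka$ is 1-pure.

Working outward from $X_0$, choose integers $\eta(X)\equiv\chi(X)\pmod m$ with $\eta(X_0)=0$
so that at each vertex they increase in the standard order and differ by less than $m$.
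By (b),
\begin{equation}\label{eq:eta}
0\le\eta(Y)-\eta(X)\le m-2\qquad\text{if }1\in X\text{ and }k+1\in Y.
\end{equation}
By Lemma~\ref{lem:simple}(2), the product of the $b_X$ in increasing order of $\eta$ is simple.
It has exponent sum $k$, so it equals $[k+1,\ldots,1]$.

For $t\in\Z$, the factor of $\tau^{-tk}(a)$ belonging to $X$ is $\tau^{-k\ell}(b_X)$,
where $\ell=t-\eta(X)$. Call $t$ its time and $\ell$ its \emph{level}.
Two such factors commute unless they share a vertex.
If they do, we claim that the later one does not have a smaller level.
Let them belong to $X$ and $Y$, with times $t_X,t_Y$ and levels $\ell_X,\ell_Y$.
Up to exchanging $X$ and $Y$, there are two cases.
\begin{itemize}
\item $X\cap Y\ne\emptyset$ and $\ell_X\equiv\ell_Y\pmod m$.
If $t_X<t_Y$, then $\ell_Y-\ell_X>-m$, so $\ell_Y\ge\ell_X$.
The situation is symmetric in $X$ and $Y$.
\item $1\in X$, $k+1\in Y$ and $\ell_Y-\ell_X\equiv1\pmod m$.
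If $t_X<t_Y$, then \eqref{eq:eta} gives $\ell_Y-\ell_X>1-m$, so $\ell_Y>\ell_X$.
If $t_Y<t_X$, then \eqref{eq:eta} gives $\ell_Y<\ell_X$.
\end{itemize}

Let $T$ be a multiple of $m$ larger than every $|\eta(X)|$.
Let $g$ be the product, in order of time, of the factors with time at least $0$ and level less than $T$.
Then $a\tau^{-k}(g)$ is the corresponding product with level at most $T$.
The factors of level $T$ can be moved to the right end, so $a\tau^{-k}(g)=g\,[k+1,\ldots,1]$.
Thus $\delta^ka\cdot\tau^{-k}(g)=\tau^{-k}(g)\cdot\eps^k$.
\end{proof}

It remains to count colored hypertrees.
We decompose them from the root, as Flajolet and Noy~\cite{FN} do for noncrossing trees.
Root the hypertree at $X_0$.
List in circular order the child vertices of each edge,
and list in the standard order the edges at each vertex.
The edge $X_0$ is last at $1$ and first at $k+1$.
At any other vertex the parent edge may have any position.
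Conversely, such lists determine a unique noncrossing hypertree,
whose vertex labels are recovered by walking around it.

Let $u$ mark the vertices $2,\ldots,k$.
Let $V$ and $H$ be the generating functions of the branches that start
at such a vertex and at an edge other than $X_0$, respectively,
when the color of the parent edge of the vertex, or of the edge itself, is given.
At a vertex with $s$ child edges, we choose $s$ of the other $m-1$ colors
and one of $s+1$ positions for the parent edge. Hence
$$V=u\sum_s(s+1)\binom{m-1}sH^s=u(1+H)^{m-2}(1+mH),\qquad H=\frac V{1-V}.$$
So $H=u(1+H)^{m-1}(1+mH)$.
The remaining vertices of $X_0$ contribute $1/(1-V)=1+H$.
By (b), the vertices $1$ and $k+1$ together contribute
$\sum_s(s+1)\binom{m-2}sH^s=(1+H)^{m-3}(1+(m-1)H)$.
The number of colored hypertrees is therefore $[u^{k-1}]F(H)$, where
$$F(z)=(1+z)^{m-2}(1+(m-1)z),\qquad F'(z)=(1+z)^{m-3}\bigl(2m-3+(m-1)^2z\bigr).$$
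Lagrange inversion gives the formula.
\end{proof}

For $m=2$ and $k=2,3,4,\ldots$, the numbers of 1-pure elements are
the little Schr\"oder numbers $1,3,11,45,\ldots$.
By the symmetry between $k$ and $l$, the theorem also gives $\#[\eps^k]^S$
when $n-1-k$ divides $n$.

\subsection{Conjugating elements}

Now $k=1$ is allowed again. Put
$$C=(k/d-1)(l/d-1),\qquad G=\lceil r/d\rceil,\qquad J=r-G.$$
Let $\Gamma$ be the set of nonnegative integer combinations of $k$ and $l$.
By Sylvester's theorem, $jd\in\Gamma$ for all $j\ge C$, whereas $(C-1)d\notin\Gamma$.
Since $C+r-1=kl/d^2$, we have
\begin{equation}\label{eq:Lambda}
\Bigl\lceil\frac{C+J}r\Bigr\rceil
=1+\Bigl\lfloor\frac{kl/d^2-G}{r}\Bigr\rfloor
=1+\Bigl\lfloor\frac{kl-N}{dN}\Bigr\rfloor=\Lambda.
\end{equation}

We attach a braid $\gamma$ to each $\alpha\in[\eps^k]^S$.
Choose integers $u,v$ with $uN+vk=d$, and put
$$\beta=\delta^{un}\alpha^v,\qquad g=\bigwedge_{j=0}^{r-1}\beta^j\delta^{-jd}.$$
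Taking a gcd over an orbit is the usual way to reach a stable super summit set~\cite{BGG1,LL08},
and we check below that $g^{-1}\beta g\in[\eps^d]^S$.
Choose $e$ so that $\tau^e(g^{-1}\beta g)$ is 1-pure,
and write this braid as $\delta^da_{d+1,1}b_0\cdots b_{r-1}$, as in Theorem~\ref{thm:LL}.
At most $d-1$ of the $b_j$ are nontrivial.
So there are $0\le p<q\le r$ with $q-p\ge G$ and $b_j=1$ for $p<j<q$. Define
\begin{equation}\label{eq:gamma}
\gamma=g\,\delta^ec\,\eps^{-pd},\qquad
c=\prod_{i=1}^{p}\tau^{-id}(b_i\cdots b_p)\cdot
\prod_{i=0}^{r-q-1}\tau^{id}(b_q\cdots b_{r-1-i})^{-1}.
\end{equation}
The braid $c$ is a two-sided version of the conjugating element in \cite{LL}.

For the lower bound we need many elements of $\mathcal M$.
Call $y\in B_n$ \emph{stable} if $y\pre\rho^d(y)$.
This is equivalent to $y^{-1}\eps^dy\in[\eps^d]^S$.
Given a stable $y_0$, choose $y_1,\ldots,y_d=\rho^d(y_0)$ such that
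each $t_j=y_{j-1}^{-1}y_j$ is a band generator.
Extend the notation to all $j\in\Z$ by $y_{j+d}=\rho^d(y_j)$.

An \emph{ideal} is a set $L\subset\Z$ that is bounded above,
contains all sufficiently negative integers, and satisfies $L-N\subseteq L$.
Sets closed under given shifts are familiar from the theory of core partitions~\cite{And}.
For an ideal $L$ containing all integers up to $j_0$, put
$$y(L)=y_{j_0}\prod_{j\in L,\ j>j_0}t_j .$$
Here and in the next proof, products are in increasing order of the index.
This braid does not depend on $j_0$, and $\rho^d(y(L))=y(L+d)$.
In particular $y(L+N)=y(L)\delta$.

\begin{lemma}\label{lem:flat}
For ideals $K$ and $L$, we have
$y(K\cap L)=y(K)\wedge y(L)$ and $y(K\cup L)=y(K)\vee y(L)$.
\end{lemma}

\begin{proof}
Let $E(L)=(L+N)\setminus L$ be the set of integers that can be added to $L$.
For $j\in E(L)$, put $c(L,j)=w^{-1}t_jw$, where $w=\prod_{i\in L,\,i>j}t_i$.
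For $A\subseteq E(L)$ we have
\begin{equation}\label{eq:add}
y(L\cup A)=y(L)\prod_{j\in A}c(L,j),\qquad\text{and so}\qquad\prod_{j\in E(L)}c(L,j)=\delta.
\end{equation}

We show that every $c(L,j)$ is a band generator,
by induction on the number of elements of $L$ above $\min(\Z\setminus L)$.
Let $i=\max L$. If $j>i$, then $c(L,j)=t_j$.
If $j<i$, the induction hypothesis applies to the ideal $L'=L\setminus\{i\}$, and $i,j\in E(L')$.
By~\eqref{eq:add}, $c(L',j)t_i$ is a subword of a word for $\delta$, so it is simple.
Its right divisor $t_i$ is also a left divisor.
Hence $c(L,j)=t_i^{-1}c(L',j)t_i$ is positive of exponent sum one, as required.

For distinct $i,j\in E(L)$, the generators $c(L,i)$ and $c(L,j)$ are distinct,
since both occur in a word for $\delta$.
So $y(L\cup\{i\})$ and $y(L\cup\{j\})$ are distinct,
and both lie between $y(L)$ and $y(L\cup\{i,j\})$.
By comparing exponent sums, the latter two braids are their gcd and their lcm.

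Now pass from $K\cap L$ to $K$, and to $L$, by adding elements one at a time in increasing order.
This gives two chains of ideals $K_s$ and $L_t$.
In each square of the grid $y(K_s\cup L_t)$, the bottom corner is the gcd
and the top corner is the lcm of the other two corners.
By induction through the grid, a common lower bound of $y(K)$ and $y(L)$ lies below every entry,
and a common upper bound lies above every entry. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:length}
Let $n-1=k+l$ with $k,l\ge1$, let $d=\gcd(k,l)$, and put
$$\Lambda=1+\Bigl\lfloor\frac{kl-k-l}{d(k+l)}\Bigr\rfloor .$$
Every $\alpha\in[\eps^k]^S$ is conjugated to $\eps^k$ by the braid $\gamma$ of~\eqref{eq:gamma},
and $\len(\gamma)\le\Lambda$.
For some $\alpha\in[\eps^k]^S$, every braid conjugating $\alpha$ to $\eps^k$
has canonical length at least $\Lambda$.
\end{theorem}

\begin{proof}
The braids $\eps^k$ and $\eps^d$ generate the same subgroup modulo the center,
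so they have the same centralizer $Z$.
The set $\mathcal Z=\bigcup_{i\in\Z}Z\delta^i$ is invariant under $\rho$, and its elements are stable.
Let $\alpha=x^{-1}\eps^kx$ with $x\in\mathcal M$.
A braid $\gamma'$ conjugates $\alpha$ to $\eps^k$ if and only if $x\gamma'\in Z$.
In that case, $\len(\gamma')\le\lambda$ if and only if
\begin{equation}\label{eq:sandwich}
z\pre x\pre z\delta^\lambda\quad\text{for some }z=x\gamma'\delta^i\in\mathcal Z.
\end{equation}

\begin{claim}{Claim 1}
The braid $xg$ is stable, and $xg\pre x\pre\rho^{Cd}(xg)$.
\end{claim}

\begin{proof}[Proof of Claim 1]
We have $\beta=x^{-1}\eps^dx$, so $xg=\bigwedge_{j=0}^{r-1}\rho^{jd}(x)$.
As $x\pre\rho^N(x)$, this is also the gcd over all $j\ge0$.
Hence $xg$ is stable and $xg\pre x$.
Since $x\pre\rho^i(x)$ for all $i\in\Gamma$, we get
$x\pre\bigwedge_{j\ge C}\rho^{jd}(x)=\rho^{Cd}(xg)$.
\end{proof}

\begin{claim}{Claim 2}
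Put $y=xg\delta^e$. Then $yc\in Z$ and $\rho^{-(r-q)d}(y)\pre yc\pre\rho^{pd}(y)$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Let $y'$ be stable, with $y'^{-1}\eps^dy'=\delta^da$.
Suppose that $a=ba'=a'b$ for positive braids $b$ and $a'$.
There are two steps available.
\begin{itemize}
\item The braid $y'\tau^{-d}(b)$ lies between $y'$ and $\rho^d(y')$.
Passing to it replaces $a$ by $a'\tau^{-d}(b)$.
\item The braid $y'b^{-1}$ lies between $\rho^{-d}(y')=y'a^{-1}$ and $y'$.
Passing to it replaces $a$ by $\tau^d(b)a'$.
\end{itemize}
In both cases the inequalities show that the new braid is stable.

Starting from $y$, take $p$ steps of the first kind.
Each of them moves down by $d$ those of $b_1,\ldots,b_p$ that have not yet reached $S_0$.
Then take $r-q$ steps of the second kind.
Each of them moves up by $d$ those of $b_q,\ldots,b_{r-1}$ that have not yet reached
$S_{r-1}+d\equiv\{1,\ldots,d\}\pmod n$.
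The steps are allowed because the factors being moved are supported on sets $S_j$ with $j\ge1$
that carry no other factor.

We arrive at $yc$, and the inequalities follow.
The final $a$ is simple, has exponent sum $d$, and is supported on $\{1,\ldots,d+1\}$.
So it equals $[d+1,\ldots,1]$, and $yc$ commutes with $\eps^d$.
\end{proof}

By Claim~2, $x\gamma=yc\,\eps^{-pd}\in Z$.
Put $z=\rho^{-pd}(yc)\delta^{-e}=x\gamma\delta^{pd-e}$.
Since $p+r-q\le J$, Claim~2 also gives $z\pre xg\pre\rho^{Jd}(z)$.
By Claim~1 and~\eqref{eq:Lambda},
$$z\pre x\pre\rho^{(C+J)d}(z)\pre\rho^{\Lambda rd}(z)=z\delta^\Lambda.$$
This proves the first assertion. For the second we start from a well spread stable braid.

\begin{claim}{Claim 3}
There is a stable $y_0$ such that $y_0^{-1}\rho^d(y_0)$ is not supported on
any set of $Jd+1$ cyclically consecutive vertices.
\end{claim}

\begin{proof}[Proof of Claim 3]
Put $j_i=\lfloor ir/d\rfloor$ for $0\le i\le d$, so that $0\le j_{i+1}-j_i\le G$. Let
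$$a=a_{d+1,1}\prod_{i=1}^{d-1}\tau^{j_id}(\sigma_{d+1-i}).$$
By Theorem~\ref{thm:LL}, $\delta^da=y_0^{-1}\eps^dy_0$ for some stable $y_0$.
The support of $a$ contains $1$ and the vertices $v_i=j_id+d+2-i$ for $1\le i<d$, as well as $d+1$.
In the sequence $1,d+1,v_1,\ldots,v_{d-1},n+1$,
each term exceeds the previous one by at most $Gd$.
So the support does not miss $Gd=n-(Jd+1)$ consecutive vertices.
The same is true of $y_0^{-1}\rho^d(y_0)=\tau^{-d}(a)$.
\end{proof}

Apply Lemma~\ref{lem:flat} with this $y_0$, and take
$$L=\{-i-j: i\in\Gamma,\ 0\le j<d\},\qquad x=y(L).$$
Since $L\subseteq L+k$ and $L\subseteq L+l$, we have $x\in\mathcal M$.
By the choice of $C$,
$$\bigcap_{j=0}^{r-1}(L+jd)=\{i:i\le-Cd\},\qquad\bigcup_{j=0}^{r-1}(L-jd)=\{i:i\le0\}.$$

Suppose that \eqref{eq:sandwich} holds for some $z\in\mathcal Z$.
As $z$ and $z\delta^\lambda$ are stable,
we have $z\pre y(L+jd)$ and $y(L-jd)\pre z\delta^\lambda$ for all $j\ge0$.
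Lemma~\ref{lem:flat} gives $z\pre y_{-Cd}$ and $y_0\pre z\delta^\lambda$.
With $z'=\rho^{Cd}(z)\in\mathcal Z$ and $\mu=\lambda r-C$, this reads
$z'\pre y_0\pre\rho^{\mu d}(z')$. In particular $\mu\ge0$, and
$$z'\pre y_0\pre\rho^d(y_0)\pre\rho^{(\mu+1)d}(z').$$
Suppose that $\mu<J$.
Since $z'\in\mathcal Z$, the braid $z'^{-1}\rho^{(\mu+1)d}(z')$ is a rotation of
$[(\mu+1)d+1,\ldots,1]$.
Its factor $y_0^{-1}\rho^d(y_0)$ is then supported on at most $Jd+1$ consecutive vertices,
contrary to Claim~3.
Therefore $\lambda r\ge C+J$, and $\lambda\ge\Lambda$ by~\eqref{eq:Lambda}.
\end{proof}

\end{document}
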